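\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Bernoulli variables and non-coincident cumulants:\\ when the variational principle holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauer, Bernard, Biane and Hruza expressed the free energy of correlated Bernoulli variables through their cumulants with distinct indices. Their variational formula is an identity of formal series, obtained under a mean-field scaling of all cumulants. Assuming only that the generating function of these cumulants has a bounded gradient near the origin, we prove that the formula holds in weak fields if and only if the squared off-diagonal covariances in such fields sum to $o(N)$. For strongly Rayleigh variables satisfying this criterion, a change of variable makes the tree series converge to the free energy in every bounded real field. We also find exactly the intervals of fields on which the extremal form of the principle holds for all strongly Rayleigh families in the scaling limit. Finally, we verify the criterion for the symmetric exclusion process on arbitrary connected graphs of bounded degree with $o(N)$ reservoir contacts.
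\end{abstract}

\tableofcontents

\section{Introduction and Summary}

The large deviations of the density in the steady state of the open symmetric simple exclusion process (SSEP) on a segment were computed by Derrida, Lebowitz and Speer \cite{DLS}. Bauer, Bernard, Biane and Hruza \cite{BBBH} recovered them in two steps. They wrote the cumulants of the occupation numbers at distinct sites in terms of free cumulants, and they passed from these to the free energy by a variational principle meant for general correlated Bernoulli variables. We determine when this principle is true.

Let $b_1,\dots,b_N$ take values in $\{0,1\}$. For a nonempty set $I$ of sites, the joint cumulant $K_I$ of $(b_i)_{i\in I}$ is called non-coincident. For a field $h$ put $e_i=\ee^{h_i}-1$ and
\[
Z(e)=\E\prod_i(1+e_ib_i),\qquad W[h]=\log Z(e),\qquad W_0(q)=\sum_{I\ne\emptyset}K_I\prod_{i\in I}q_i .
\]
Suppose that the cumulants of order $n$ behave like $N^{1-n}\psi_n(x_1,\dots,x_n)$, with $\psi_n$ a continuous function of the macroscopic positions. The principle of \cite{BBBH} says that $W[h]/N$ tends to the extremum over $g$ and $q$ of
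\begin{equation}\label{eq:BBBH}
\int\big[\log(1+eg)-qg\big]dx+F_0[q],\qquad F_0[q]=\sum_{n\ge1}\frac1{n!}\int\psi_n\,q^{\otimes n}.
\end{equation}
It is derived by summing trees, order by order in $e$. The extremum is a saddle point, which we shall read as a minimum in $q$ of a supremum in $g$.

The scaling assumption does not suffice for an actual limit. If fair independent coins are replaced, with probability $\ee^{-\sqrt N}$, by $(1,\dots,1)$, then no $\psi_n$ changes, but the free energy changes at every constant $h>0$. The assumption also excludes natural examples: for the open SSEP in dimension two or more, $\psi_2$ is singular on the diagonal \cite{Spohn}. So we ask for which families, and in which fields, the principle holds.

We write $\|\cdot\|$ for the supremum norm and $\Cov_h$ for the covariance under the law reweighted by $\exp\sum h_ib_i$. Our standing assumption is that, for some $r>0$ independent of $N$,
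\begin{equation}\tag{R}\label{R}
\|\nabla W_0(q)\|\le1/r\qquad\text{for all }q\in\mathbb C^N\text{ with }\|q\|<r .
\end{equation}
This says that the profile $g=\nabla W_0(q)$ of the saddle point equations stays bounded. We show that it is equivalent to the absence of zeros of $Z$ in a polydisc of fixed radius. Our main result (Theorem \ref{thm:criterion}) is that, under \eqref{R}, the formula
\begin{equation}\label{eq:main}
W[h]=\min_{q}\,\sup_g\Big\{\sum_i\big[\log(1+e_ig_i)-q_ig_i\big]+W_0(q)\Big\}+o(N),
\end{equation}
with $q$ ranging over a fixed small cube, holds uniformly in small $h$ \emph{if and only if}
\begin{equation}\tag{M}\label{M}
\sup_{\|h\|\le\varepsilon}\ \sum_{i\ne j}\Cov_h(b_i,b_j)^2=o(N)\qquad\text{for some }\varepsilon>0 .
\end{equation}
No geometry is involved and $h$ need not be smooth. The equivalence comes from upper and lower bounds on the error at finite $N$. Under a uniform version of the scaling of \cite{BBBH} the error is $O(1)$, which is optimal.

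To reach strong fields we consider strongly Rayleigh variables \cite{BBL}, a class containing determinantal measures and the laws of the SSEP. For them \eqref{R} is automatic. Under \eqref{M}, the tree series of \cite{BBBH}, reordered in powers of $\tanh(h/2)$, gives the free energy for \emph{every} bounded real $h$ (Theorem \ref{thm:allh}). The extremal formula has a smaller range. In the scaling limit, it holds for all strongly Rayleigh families and all fields with values in $(-\beta,\alpha)$, where $0<\alpha,\beta\le\infty$, \emph{if and only if}
\begin{equation}\label{eq:range}
(1-\ee^{-\alpha})(1-\ee^{-\beta})\le\big(\ee^{-\alpha/2}+\ee^{-\beta/2}\big)^2
\end{equation}
(Theorem \ref{thm:range}). Three of the maximal ranges are $h>-\log2$, $\ h<\log2$ and $|h|<\log(3+2\sqrt2)$. When \eqref{eq:range} fails, no choice of the functional $F_0$ repairs the formula.

Lastly, \eqref{M} holds for the SSEP on any connected graphs of bounded degree with $o(N)$ reservoir contacts, at large times and in the steady state (Theorem \ref{thm:ssep}). Its free energy is therefore given by its non-coincident cumulants in every dimension, and also on fractals, expanders and graphs with bottlenecks. Here we obtain no rate of convergence, and we do not decide whether the extremal formula, as opposed to the series, extends to all fields on every such graph.

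Several earlier works are related to ours. The $K_I$ are the squarefree cumulants of \cite{Sinclair}. For exchangeable variables they are, up to normalization, the finite free cumulants of Arizmendi and Perales \cite{AP}, whose convergence to free cumulants is a one-variable instance of the principle. Classical cluster expansions \cite{GK,KP} give zero-free polydiscs when the $K_I$ are absolutely summable, whereas \eqref{R} allows cancellations. The use of such regions to continue limits goes back to \cite{YL}. A Hilbert--Schmidt condition resembling \eqref{M}, imposed on the couplings, is sufficient for the naive mean-field approximation of Ising and Potts models \cite{BM}. For the SSEP in higher dimension the stationary rate function is known to be a quasi-potential \cite{Farfan}; see \cite{SS} for a recent perturbative study.

Section \ref{sec:zeros} relates \eqref{R} to the zeros of $Z$, and Section \ref{sec:principle} proves the criterion. Strong fields are treated in Section \ref{sec:strong} and the SSEP in Section \ref{sec:ssep}.

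\section{Bernoulli Partition Functions and Their Zeros}\label{sec:zeros}

In this section and the next, the estimates use only that $Z$ is a real multi-affine polynomial with $Z(0)=1$. By the moment--cumulant formula, $W_0$ is the multi-affine part of the series $\log Z$, and $Z$ is the multi-affine part of $\exp W_0$. Operations on vectors are coordinatewise, and a vector in a matrix expression stands for a diagonal matrix. We put $\D=\{e\in\mathbb C^N:\|e\|<1\}$. Constants $c,C>0$ may change from line to line and never depend on $N$.

\subsection{From zeros to cumulants}

Define $g_i(e)$, which does not depend on $e_i$, and a symmetric matrix $H(e)$ by
\[
Z(e)=(1+e_ig_i(e))\,Z(e)\big|_{e_i=0},\qquad H_{ij}=\frac{\partial_jg_i}{(1+e_ig_i)^2}.
\]
Then $\partial_i\log Z=g_i/(1+e_ig_i)$ and $H_{ii}=0$. For $i\ne j$ we have $H_{ij}=\partial_i\partial_j\log Z$, which equals $\ee^{-h_i-h_j}\Cov_h(b_i,b_j)$ at real fields. Since $Z$ is multi-affine,
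\begin{equation}\label{eq:rayleigh}
Z^2H_{ij}\ \text{ depends neither on $e_i$ nor on $e_j$.}
\end{equation}
If $Z$ has no zero in $\D$, then $1+e_ig_i\neq0$ for all $|e_i|<1$. With Cauchy's estimate this gives, on $\D$,
\begin{equation}\label{eq:rows}
|g_i|\le1,\qquad\sum_j|\partial_jg_i|\le(1-\|e\|)^{-1},\qquad\sum_j|H_{ij}|\le(1-\|e\|)^{-3}.
\end{equation}

Let $\xi_j=2\ee^{\ii\theta_j}$, where the angles are independent with density $(1+\cos\theta)/2\pi$. Then $\E\xi_j=1$ and $\E\xi_j^m=0$ for $m\ge2$.

\begin{lem}\label{lem:rep}
If $Z$ has no zero in $\D$, then for $\|q\|<1/2$
\[
W_0(q)=\E\log Z(q\xi),\qquad\|\nabla W_0(q)\|\le1 .
\]
\end{lem}
\begin{proof}
Averaging over $\xi$ extracts the multi-affine part of a convergent series. Differentiating, and averaging first over $\xi_i$, gives $\partial_iW_0=\E[\xi_ig_i/(1+q_i\xi_ig_i)]=\E g_i(q\xi)$.
\end{proof}

\subsection{From cumulants to zeros}

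\begin{prop}\label{prop:zeros}
There is an absolute constant $c$ such that \eqref{R} implies $Z(e)\ne0$ for $\|e\|<cr$.
\end{prop}
\begin{proof}
Rescale so that $r=1$. For any $R>0$, the multi-affine part of $\exp W_0$ is
\[
Z(e)=\int\exp W_0(R\,e\,\ee^{\ii\theta})\prod_j\big(1+R^{-1}\ee^{-\ii\theta_j}\big)\frac{d\theta_j}{2\pi}.
\]
Let $B$ be a standard Brownian motion in $\mathbb R^N$ and $\vartheta_T(\theta)=\sum_{k\in\mathbb Z}\ee^{-k^2T/2+\ii k\theta}$. For large $R$ and $T$ we get $Z(e)=\E\exp f(B_T)$, with the periodic function
\[
f(\theta)=W_0(R\,e\,\ee^{\ii\theta})+\sum_j\big[\log(1+R^{-1}\ee^{-\ii\theta_j})-\log\vartheta_T(\theta_j)\big].
\]
If $R\|e\|\le1/3$, then $\|\nabla f\|\le C(R\|e\|+R^{-1}+\ee^{-T/2})$ on the strip $\|\im\theta\|\le1$. We fix $T$, then $R$, then $c$, so that this is at most $1/(4T)$ for $\|e\|<c$.

Let $\Psi(t,\theta)=\E\exp f(\theta+B_t)$, which is holomorphic and periodic in $\theta$. Call $t_0\in[0,T]$ good if $\Psi\ne0$ and $v=\nabla\Psi/\Psi$ satisfies $\|v\|<1/(2T)$ on the region
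\[
0\le t\le t_0,\qquad\|\im\theta\|\le1-t/(2T).
\]
The good times form an interval containing $0$. It is open in $[0,T]$, because the region is compact modulo periods.

On a good region the heat equation gives $\partial_tv_k=\frac12\Delta v_k+\sum_jv_j\partial_jv_k$. From a point $(t,\theta)$ of the region, run $dX_s=dB_s+v(t-s,X_s)\,ds$ with $X_0=\theta$. The imaginary part of $X$ moves at speed less than $1/(2T)$, so $(t-s,X_s)$ stays in the region. By It\^o's formula $v_k(t-s,X_s)$ is a bounded martingale. Hence $\|v(t,\theta)\|=\|\E\nabla f(X_t)\|\le1/(4T)$.

Suppose that all times smaller than $t_0$ are good. By continuity $\|\nabla\Psi\|\le|\Psi|/(4T)$ on the strip at time $t_0$. So $\Psi(t_0,\cdot)$ vanishes there either nowhere or identically. The second case is excluded because the heat semigroup of the torus is injective. Thus $t_0$ is good. It follows that $T$ is good, and $Z(e)=\Psi(T,0)\ne0$.
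\end{proof}

So \eqref{R} holds for some $r$ exactly when $Z$ has no zero in a polydisc of fixed radius. Our formulas are covariant under $(e,q,g)\to(\lambda e,\lambda q,g/\lambda)$, and we normalize this radius to be $1$.

\subsection{Propagation of smallness}

\begin{lem}\label{lem:vitali}
Let $\Phi_N$ be holomorphic maps from $\D\subset\mathbb C^N$ to Hilbert spaces, bounded uniformly in $N$ on each smaller concentric polydisc. If $\Phi_N\to0$ uniformly on $[s,t]^N$ for some $-1<s<t<1$, then $\Phi_N\to0$ uniformly on each smaller concentric polydisc.
\end{lem}
\begin{proof}
Pairing with unit vectors reduces to the scalar case. Let $m$ be the centre of the cube. For any sequence $x=x^N$ of small enough norm, Vitali's theorem applies to $\lambda\mapsto\Phi_N(m+\re x+\lambda\im x)$ on $|\lambda|<2$, and gives $\Phi_N(m+x)\to0$. For any sequence $e=e^N$ in a smaller polydisc, apply it again to $\lambda\mapsto\Phi_N(m+\lambda(e-m))$ on a fixed neighbourhood of $[0,1]$.
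\end{proof}

\section{Bernoulli Partition Functions and the Variational Principle}\label{sec:principle}

We now compare $\log Z$ with the value of the variational problem at finite $N$. Throughout, $Z$ has no zero in $\D$, and
\[
\Theta=\sup_{\|e\|\le1/2}\ \sum_{i,j}|H_{ij}(e)|^2,\qquad S_e(g,q)=\sum_i\big[\log(1+e_ig_i)-q_ig_i\big].
\]

\subsection{The saddle point}

Let $\Phi$ be holomorphic with $\|\nabla\Phi\|\le1$ on $\|q\|<1/4$. The critical points of $S_e(g,q)+\Phi(q)$ are given by
\begin{equation}\label{eq:saddle}
q=\frac e{1+eg},\qquad g=\nabla\Phi(q).
\end{equation}
For $\|e\|<1/16$, the map $q\mapsto e/(1+e\nabla\Phi(q))$ is a contraction of $\{\|q\|\le1/8\}$. So \eqref{eq:saddle} has a unique solution there. It is holomorphic in $e$ and satisfies $\|q\|\le2\|e\|$. We denote by $V(e)$ the critical value for $\Phi=W_0$. Iterating \eqref{eq:saddle} expands $V$ as a sum over trees, as in \cite{BBBH}. Note that $V(0)=0$ and $\nabla V=g/(1+eg)$, so $|V|\le CN$.

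For real $e$ and $q$, maximizing over real $g$ with $1+e_ig_i>0$ gives
\begin{equation}\label{eq:ell}
\sup_gS_e(g,q)=\sum_i\ell(q_i,e_i),\qquad\ell(q,e)=\frac qe-1-\log\frac qe\quad\text{if }qe>0,
\end{equation}
with $\ell(0,0)=0$ and $\ell=+\infty$ in the remaining cases. Where it is finite, $\sum\ell(q_i,e_i)+W_0(q)$ has Hessian $q^{-2}+\nabla^2W_0$ in the nonzero coordinates. For $\|q\|\le1/8$ this is positive, since the rows of $\nabla^2W_0$ have $\ell^1$ norm at most $4$. Hence, for real $\|e\|<1/16$,
\begin{equation}\label{eq:minsup}
V(e)=\min_{\|q\|\le1/8}\ \sup_g\ \big\{S_e(g,q)+W_0(q)\big\}.
\end{equation}

\begin{thm}\label{thm:finite}
There are absolute constants $\kappa\in(0,1/32)$ and $C$ such that
\[
C^{-1}\sup_{e\in[-\kappa/2,\kappa/2]^N}\ \sum_{i,j}e_i^2e_j^2H_{ij}(e)^2\ \le\ \sup_{\|e\|\le\kappa}\big|\log Z(e)-V(e)\big|\ \le\ C\,\Theta .
\]
\end{thm}

The middle supremum is over complex $e$. We prove the two inequalities in turn.

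\subsection{The upper bound}

For $\|q\|<1/4$, the map $e\mapsto q/(1-qg(e))$ is a contraction of $\{\|e\|\le1/3\}$, by \eqref{eq:rows}. Its fixed point $e(q)$ inverts the relation $q=e/(1+eg(e))$. Put
\begin{equation}\label{eq:Lambda}
\Lambda(q)=\log Z(e)-S_e(\gamma,q),\qquad e=e(q),\quad\gamma=g(e(q)).
\end{equation}
The right-hand side is stationary in $e$ and in $\gamma$, so $\nabla\Lambda=\gamma$. Consequently the critical value of $S_e+\Lambda$ is exactly $\log Z(e)$. It remains to compare $\Lambda$ with $W_0$.

\begin{lem}\label{lem:compare}
For a small absolute constant $\kappa$ and $\|q\|\le2\kappa$, we have $|W_0(q)-\Lambda(q)|\le C\Theta$.
\end{lem}
\begin{proof}
Fix $q$, and with it $\gamma$. In the variables $p=e/(1+e\gamma)$ consider
\[
U(p)=\log Z(e)-\sum_i\log(1+e_i\gamma_i).
\]
The function $\exp U=Z(p/(1-p\gamma))\prod_i(1-p_i\gamma_i)$ is multi-affine in $p$. We denote derivatives of $U$ by subscripts. For $j\ne k$ we have $U_{jk}=H_{jk}(e)(1+e_j\gamma_j)^2(1+e_k\gamma_k)^2$. So for $\|p\|\le1/3$,
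\begin{equation}\label{eq:U}
|U_j|\le C,\qquad\sum_{k:k\ne j}|U_{jk}|\le C,\qquad\sum_{j\ne k}|U_{jk}|^2\le C\Theta .
\end{equation}
By the choice of $\gamma$, we have $\nabla U(q)=0$ and $U(q)=\Lambda(q)-\sum q_j\gamma_j$.

The variables $y_j=q_j\xi_j/(1+q_j\xi_j\gamma_j)-q_j$ are independent, centred and bounded by $C\kappa$. Also $\E\log(1+q_j\xi_j\gamma_j)=q_j\gamma_j$. Lemma \ref{lem:rep} therefore gives
\[
W_0(q)-\Lambda(q)=\E\,U(q+y)-U(q).
\]
We evaluate $U$ and its derivatives at $q+sy$, $0\le s\le1$. A superscript lists the coordinates of $y$ that are set to zero. Put $a_j=U_j^{(j)}$, which is independent of $y_j$. Multi-affinity and the analogue of \eqref{eq:rayleigh} give
\begin{equation}\label{eq:cavity}
U_j=\frac{a_j}{1+sy_ja_j},\qquad U^{(j)}_{jk}=\frac{U^{(jk)}_{jk}}{\big(1+sy_kU_k^{(jk)}\big)^2}.
\end{equation}
For small $\kappa$, they also show that changing $y_j$ and $y_k$ by $O(\kappa)$ changes $|U_{jk}|$ by a bounded factor. Since $\E[y_ja_j]=0$, the first identity yields
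\begin{equation}\label{eq:ds}
\Big|\frac d{ds}\E\,U\Big|=\Big|\sum_j\E\,y_j(U_j-a_j)\Big|\le C\,\E\|a\|_2^2 .
\end{equation}

Let $m_j(s)=\E a_j$. Resampling $y_k$ changes $a_j$ by at most $C|U_{jk}|$. The Efron--Stein inequality and \eqref{eq:U} give
\begin{equation}\label{eq:ES}
\E\|a\|_2^2\le\|m\|_2^2+C\Theta .
\end{equation}
Next, $m_j'=\sum_{k\ne j}\E\,y_k\big(U_{jk}^{(j)}-U_{jk}^{(jk)}\big)$, and $|U_k^{(jk)}|\le|a_k|+C|U_{jk}|$. By the second identity in \eqref{eq:cavity},
\[
|m_j'|\le C\,\E\sum_{k:k\ne j}|U_{jk}|\,\big(|a_k|+|U_{jk}|\big).
\]
The symmetric matrix $(|U_{jk}|)_{j\ne k}$ has bounded row sums, so it is bounded on $\ell^2$. Moreover $\sum_j(\sum_{k\neq j}|U_{jk}|^2)^2\le C\Theta$. With \eqref{eq:ES} we obtain $\|m'\|_2\le C\|m\|_2+C\Theta^{1/2}$. As $m(0)=0$, Gronwall's lemma gives $\|m\|_2^2\le C\Theta$ on $[0,1]$. Insert this in \eqref{eq:ES} and integrate \eqref{eq:ds}.
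\end{proof}

Now let $\|e\|\le\kappa$ and solve \eqref{eq:saddle} for $\Phi=W_0+s(\Lambda-W_0)$. The critical value goes from $V(e)$ at $s=0$ to $\log Z(e)$ at $s=1$. Its derivative in $s$ is the value of $\Lambda-W_0$ at the critical $q$, which has norm at most $2\kappa$. This proves the upper bound in Theorem \ref{thm:finite}.

\subsection{The lower bound}

The point is that $\exp V$ cannot be close to multi-affine unless its Hessian is nearly diagonal. Let $\delta$ be the middle term in Theorem \ref{thm:finite}, and fix a real $e$ with $\|e\|\le\kappa/2$. We have $H=\nabla^2\log Z+(\nabla\log Z)^2$, the last term being diagonal. Put likewise $\tilde H=\nabla^2V+(\nabla V)^2$, and $E=\tilde H-H$.

The gradients of $V$ and $\log Z$ are bounded, so by Cauchy's estimate the rows $E_{i\cdot}$ have bounded norm. Cauchy's estimate for $V-\log Z$ gives $|x^TEx'|\le C\delta$ whenever $\|x\|,\|x'\|\le1$, that is, $\|Ex'\|_1\le C\delta$. Averaging over random signs $x'$ and using Khintchine's inequality, we get $\sum_i\|E_{i\cdot}\|_2\le C\delta$. Since $H_{ii}=0$, it follows that
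\begin{equation}\label{eq:E}
\sum_i|\tilde H_{ii}|\le C\delta,\qquad\sum_{i,j}E_{ij}^2\le C\delta .
\end{equation}

Let $(g,q)$ solve \eqref{eq:saddle} for $\Phi=W_0$, and put $B=\nabla^2W_0(q)$. Differentiating \eqref{eq:saddle} gives $dq=(1+eg)^{-2}de-q^2dg$ and $dg=B\,dq$. Hence
\[
\tilde H=(1+eg)^{-2}\,\frac{\partial g}{\partial e}=(1+eg)^{-2}(1+Bq^2)^{-1}B\,(1+eg)^{-2}.
\]
With $\sigma=e(1+eg)$ and $A=qBq$, this reads $\sigma\tilde H\sigma=A(1+A)^{-1}$. The real symmetric matrix $A$ has operator norm at most $1/2$, and $\Tr A=0$ because $W_0$ is multi-affine. Therefore
\[
\Tr(\sigma\tilde H\sigma)^2\le2\Tr A^2(1+A)^{-1}=-2\Tr A(1+A)^{-1}=-2\sum_i\sigma_i^2\tilde H_{ii}\le C\delta .
\]
Together with \eqref{eq:E} this gives $\sum e_i^2e_j^2H_{ij}^2\le C\delta$, and Theorem \ref{thm:finite} is proved. \qed

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
For a sequence of Bernoulli families satisfying \eqref{R}, the following are equivalent.
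\begin{enumerate}
\item[(i)] The variational formula \eqref{eq:main}, that is, $W[h]=V(e)+o(N)$, holds uniformly over real $\|h\|\le\varepsilon$, for some $\varepsilon>0$.
\item[(ii)] Condition \eqref{M} holds.
\item[(iii)] $\Theta=o(N)$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:rows}, Lemma \ref{lem:vitali} applies to $H/\sqrt N$ with the Hilbert--Schmidt norm. So (ii) and (iii) are equivalent, and they imply (i) by Theorem \ref{thm:finite}. Assume (i). Lemma \ref{lem:vitali}, applied to $(\log Z-V)/N$ on $\|e\|<1/16$, gives $\delta=o(N)$. By Theorem \ref{thm:finite}, $\sum H_{ij}^2=o(N)$ uniformly on $[\kappa/4,\kappa/2]^N$. Lemma \ref{lem:vitali} now gives (iii).
\end{proof}

To return to the setting of \cite{BBBH} we use the exact expansion proved there in Section 2.4:
\begin{equation}\label{eq:graphs}
\log Z(e)=\sum_{\mathcal G}c_{\mathcal G}\sum_{\text{labellings}}\ \prod_{\text{black vertices}}K_I\prod_{\text{edges}}e_i .
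\end{equation}
The sum runs over connected bipartite graphs whose white vertices are labelled by distinct sites. Here $I$ is the set of labels adjacent to a black vertex, and $i$ is the label at the white end of an edge. The coefficient $c_{\mathcal G}$ is a M\"obius function divided by a symmetry factor. It does not depend on $N$, and its sign is $(-1)^{k-1}$ when there are $k$ black vertices \cite{Rota}.

Suppose that $\max_{|I|=n}|K_I|=O(N^{1-n})$ for each $n$. Then a graph with $l$ independent cycles, in which $p$ labels are prescribed, contributes $O(N^{1-l-p})$.

\begin{coro}\label{cor:scaling}
If \eqref{R} holds and $\max_{|I|=n}|K_I|=O(N^{1-n})$ for each $n$, then \eqref{M} holds.

If $|K_I|\le L^{|I|}\,|I|!\,N^{1-|I|}$ for a constant $L$ and all $I$, then \eqref{R} holds and the error $\delta$ is $O(1)$. If moreover $\sum_{i\neq j}K_{\{i,j\}}^2$ stays away from zero, so does $\delta$.
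\end{coro}
\begin{proof}
In the first case each homogeneous Taylor term of $H_{ij}$ is $O(1/N)$, uniformly in $i,j$. With \eqref{eq:rows} this gives $\max|H_{ij}|\to0$ on $\|e\|\le1/2$, and then $\Theta=o(N)$.

In the second case $|\partial_iW_0|\le\sum_nnL^n\|q\|^{n-1}$, so \eqref{R} holds with $r=1/(4L)$. The same is true of the polynomial $Z^-$ with cumulants $-L^{|I|}|I|!N^{1-|I|}$. All terms of \eqref{eq:graphs} for $Z^-$ are negative, and they dominate those for $Z$ in modulus. Thus, after normalization, $|H_{ij}(e)|\le|H^-_{ij}(\frac12,\dots,\frac12)|$ for $\|e\|\le1/2$. By symmetry and \eqref{eq:rows} the latter is $O(1/N)$, so $\Theta=O(1)$. Schwarz's lemma gives $H_{ij}(e)=H_{ij}(0)+O(\|e\|/N)$. The last claim follows from the lower bound of Theorem \ref{thm:finite} at a small constant $e$.
\end{proof}

\section{Strong Fields and Stable Polynomials}\label{sec:strong}

\subsection{The tree series in an arbitrary field}

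A polynomial is stable if it does not vanish when all its variables have positive imaginary part. The family $b$ is \emph{strongly Rayleigh} if $\E\prod z_i^{b_i}$ is stable. This property is preserved by external fields, by limits and by $b\to1-b$, and it implies $H_{ij}\le0$ at real fields \cite{BBL}.

By \cite[Theorem 4.2]{BBL}, such a generating polynomial is obtained from a homogeneous stable one by setting extra variables equal to $1$. It is therefore log-concave on the positive orthant \cite{Garding}. By homogeneity, it also has no zero when all $\re z_i>0$.

The domain $\{\re e_i>-1\}$ is the unit polydisc in the variables $\tau=e/(2+e)=\tanh(h/2)$, and it contains $\D$. Since $1+eg=(1+\tau(2g-1))/(1-\tau)$, we have $|2g_i-1|\le1$ on this domain. By Cauchy's estimate,
\begin{equation}\label{eq:rowsM}
\sum_j|H_{ij}|\le C_M\qquad\text{for real }\|h\|\le M .
\end{equation}
Let $V_m(\tau)$ be the homogeneous term of degree $m$ of $V(2\tau/(1-\tau))$. It is a finite sum over trees, involving only cumulants of order at most $m$.

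\begin{thm}\label{thm:allh}
Let $b$ be strongly Rayleigh. For $M>0$, real $\|h\|\le M$ and $k\ge1$,
\[
\Big|W[h]-\sum_{m\le k}V_m\big(\tanh(h/2)\big)\Big|\le C^k\,\Theta+C_M\,N\Big(\frac{\tanh(M/2)}{\tanh M}\Big)^k ,
\]
where $C$ is absolute. Under \eqref{M}, the right-hand side is $o(N)$ for every $M$ when $k\to\infty$ slowly enough.
\end{thm}
\begin{proof}
On $\|\tau\|\le\kappa/3$ we have $|\log Z-V|\le C\Theta$. So the terms of degree $m$ of the two functions differ by at most $C(3/\kappa)^m\Theta$ on the unit polydisc. On $\|\tau\|\le\tanh M$ the gradient of $\log Z$ is bounded, so $|\log Z|\le C_MN$. This bounds the tail of its Taylor series.
\end{proof}

\subsection{A concavity property}

For real fields put $q=e/(1+eg(e))$, $\ \sigma=e(1+eg(e))$ and $w=1/e$. Fix the signs of the $e_i$, and drop the sites where $e_i=0$. The function
\[
\Xi(w)=\log Z(1/w)+\sum_i\log|w_i|=\log\Big|\E\prod_i(w_i+b_i)\Big|
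\]
satisfies
\begin{equation}\label{eq:Xi}
\nabla\Xi=q,\qquad\nabla^2\Xi=-q\,(1-\sigma H\sigma)\,q .
\end{equation}
In the language of free probability, $q$ is a multivariate Cauchy transform, and $g=1/q-w$ is, up to signs, the associated $R$-transform. The extremal formula is Legendre duality for $\Xi$, so it depends on the concavity of $\Xi$.

\begin{lem}\label{lem:concave}
Assume \eqref{eq:range} and let $J\subset(-\beta,\alpha)$ be a compact interval. There is $\theta<1$ such that $\sigma H\sigma\preceq\theta^2$ for every strongly Rayleigh family and every $h\in J^N$.
\end{lem}
\begin{proof}
Define $a_\pm\ge0$ by $\tanh^2a_+=\ee^{-\alpha}$ and $\tanh^2a_-=\ee^{-\beta}$. Then \eqref{eq:range} is equivalent to $\sinh(a_++a_-)\ge1$. Decreasing $a_\pm$ enlarges the interval, so we may assume equality.

Let $z=1+e$, let $n=zg/(1+eg)$ be the mean of $b$ in the field $h$, and let $\Gamma=zHz$ be the off-diagonal part of its covariance matrix. The three matrices
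\[
n^2-\Gamma,\qquad(1-n)^2-\Gamma,\qquad n(1-n)+\Gamma
\]
are positive semi-definite. For the first two this is the log-concavity of the generating polynomials of $b$ and $1-b$. The third is the covariance matrix. Given real vectors $s,t$, multiply them on both sides by $s^2$, $t^2$ and $\sqrt2\,st$ respectively, and add. The result has diagonal entries $(s_i^2n_i+t_i^2(1-n_i))^2$ and off-diagonal entries $-(s_is_j-t_it_j)^2\,\Gamma_{ij}$. Choose
\[
(s_i,t_i)=\begin{cases}(\sinh a_+,\ \cosh a_+)&\text{if }h_i\ge0,\\(\cosh a_-,\ -\sinh a_-)&\text{if }h_i<0 .\end{cases}
\]
Then $(s_is_j-t_it_j)^2=1$ for all $i,j$, so $\Gamma\preceq(s^2n+t^2(1-n))^2$. Multiplying on both sides by $\sigma/z$, we find
\[
\sigma H\sigma\preceq\Big(g\,s^2|z-1|+(1-g)\,t^2|1-z^{-1}|\Big)^2 .
\]
Both $s_i^2|z_i-1|$ and $t_i^2|1-z_i^{-1}|$ are smaller than $1$ when $\tanh^2a_-<z_i<\coth^2a_+$, uniformly for $h_i\in J$. Since $0\le g_i\le1$, the lemma follows.
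\end{proof}

Let $h,h'\in J^N$, and let $q'$ correspond to $h'$. If $e$ has the same signs as $e'$, then $\log Z(e)-\sum\ell(q_i',e_i)$ equals $\Xi(w)-\sum q_i'w_i$ up to a constant. This is concave in $w$ and stationary at $w'$. Hence
\begin{equation}\label{eq:tangent}
\log Z(e)-\sum_i\ell(q_i',e_i)\le\log Z(e')-\sum_i\ell(q_i',e_i').
\end{equation}

\subsection{The exact range of the extremal formula}

We state the scaling assumption of \cite{BBBH} precisely. The sites are mapped to points $x_i=x_i^N$ of a compact metric space $\Sigma$. Their empirical measures converge to a probability measure $dx$ of full support. For each $n$ there is a continuous $\psi_n$ with
\begin{equation}\tag{S}\label{S}
\max_{i_1,\dots,i_n\text{ distinct}}\big|N^{n-1}K_{\{i_1,\dots,i_n\}}-\psi_n(x_{i_1},\dots,x_{i_n})\big|\longrightarrow0 .
\end{equation}
A function on $\Sigma$ is turned into a vector by evaluation at the $x_i$. Below, $g$ ranges over bounded measurable functions with $1+eg>0$.

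\begin{thm}\label{thm:range}
For strongly Rayleigh families satisfying \eqref{S}, the limit $F[h]=\lim W[h]/N$ exists for all real $h\in C(\Sigma)$, and the series $F_0$ in \eqref{eq:BBBH} converges near $0$.
\begin{enumerate}
\item[(a)] If \eqref{eq:range} holds, the germ of $F_0$ at $0$ continues analytically to a connected open set $\mathcal Q\subset C(\Sigma)$, and for all continuous $h$ with values in $(-\beta,\alpha)$,
\begin{equation}\label{eq:limit}
F[h]=\min_{q\in\mathcal Q}\ \sup_g\Big\{\int\big[\log(1+eg)-qg\big]dx+F_0[q]\Big\}.
\end{equation}
\item[(b)] If \eqref{eq:range} fails, there is such a sequence of families for which no set $\mathcal Q\subset C(\Sigma)$ and no real functional in place of $F_0$ make \eqref{eq:limit} true for all these $h$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The limit.} Let $\mathcal B$ be the Banach space of bounded sequences of vectors $(y^N)_N$, modulo those with $\|y^N\|\to0$. It contains $C(\Sigma)$ as a closed subspace. The vectors $g(e)$ define a bounded holomorphic map $e\mapsto g[e]$ from $\{e\in C(\Sigma):\re e>-1\}$ to $\mathcal B$. By \eqref{eq:graphs} with one prescribed label, its Taylor terms at $0$ are given by trees and lie in $C(\Sigma)$. By the identity theorem in $\mathcal B/C(\Sigma)$, all its values lie in $C(\Sigma)$. In other words, $g_i(e)-g[e](x_i)\to0$ uniformly in $i$.

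Integrating $\partial_i\log Z=g_i/(1+e_ig_i)$ along a ray shows that $F$ exists and is analytic. By Lemma \ref{lem:rep} and \eqref{S}, $W_0(q)/N\to F_0[q]$ for $\|q\|<1/2$, and the series converges there.

By \eqref{eq:graphs} with two prescribed labels, the Taylor terms of the derivative $Dg[e]$ are integral operators with continuous kernels. By the identity theorem modulo compact operators, $Dg[e]$ is compact for every $e$.

\emph{Proof of (a).} Consider the analytic map $q[e]=e/(1+eg[e])$ on fields with values in $(-\beta,\alpha)$. Its derivative is $(1+eg)^{-2}(1-\sigma^2H)$, where now $H=(1+eg)^{-2}Dg[e]$. If $x=\sigma^2Hx$, then $y=\sigma Hx$ satisfies $y=\sigma H\sigma y$. Lemma \ref{lem:concave} passes to the limit and gives $\int y^2\le\theta^2\int y^2$. So $y=0$ and $x=\sigma y=0$. By the Fredholm alternative the derivative is invertible.

The map is also injective. If $q[e]=q[e']$, then $e$ and $e'$ have the same signs, and $w-w'=g[e']-g[e]$ is bounded on the set where they are nonzero. At finite $N$, integrating \eqref{eq:Xi} from $w$ to $w'$ gives
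\[
c\sum_i\min(e_i^2,e_i'^2)\,(w_i-w_i')^2\le-\sum_i(q_i-q_i')(w_i-w_i')=o(N).
\]
Hence $e=e'$. Thus $q[\cdot]$ is an analytic diffeomorphism onto a connected open set $\mathcal Q\ni0$. On $\mathcal Q$ define the analytic functional
\[
\Lambda_\infty\big[q[e]\big]=F[h]-\int\big[\log(1+eg[e])-q[e]\,g[e]\big]dx=F[h]-\int\ell(q[e],e)\,dx .
\]
Near $0$ it is the limit of $\Lambda/N$, by \eqref{eq:Lambda} and $\|\nabla\Lambda\|\le1$. By Lemma \ref{lem:compare} and Corollary \ref{cor:scaling} it coincides there with $F_0$.

The supremum over $g$ of the integral in \eqref{eq:limit} is $\int\ell(q,e)$. So the value $F[h]$ is attained at $q=q[e]$. It remains to show, for $q'=q[e']$ with $\int\ell(q',e)<\infty$, that
\[
F[h]\le\int\ell(q',e)\,dx+\Lambda_\infty[q'] .
\]
Finiteness of the integral forces $e=e'=0$ almost everywhere on $\{ee'\le0\}$. Choose $\epsilon>0$ such that $O=\{ee'>\epsilon\}$ has a null boundary. Apply \eqref{eq:tangent} to the field equal to $e$ on $O$ and to $e'$ elsewhere. As $\nabla\log Z$ is bounded, the limit $N\to\infty$ gives
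\[
F[h]\le\int_O\ell(q',e)\,dx+\int_{\Sigma\setminus O}\big[\ell(q',e')+C|e-e'|\big]dx+\Lambda_\infty[q'].
\]
The second integrand is bounded and vanishes where $e=e'=0$. Letting $\epsilon\to0$ proves (a).

\emph{Proof of (b).} Let $N=2n$, and spread two blocks of $n$ sites evenly over two disjoint intervals. Draw $k$ with the binomial law of parameters $(n,p)$. Place $k$ particles uniformly in the first block and $n-k$ uniformly in the second. The generating polynomial is the polarization of $(pz_1+(1-p)z_2)^n$, so it is stable by the Grace--Walsh--Szeg\H o theorem (see \cite[Section 4]{BBL}).

We check \eqref{S} by the factorization argument of \cite{Feray}. If $I$ has $k$ sites in the first block and $l$ in the second, then, with falling factorials,
\[
m_I=\E\prod_{i\in I}b_i=p^k(1-p)^l\frac{(n)_{k+l}}{(n)_k(n)_l}.
\]
The coefficient of $n^{-j}$ in $\log m_I$ is a polynomial of degree at most $j+1$ in $(k,l)$. Hence, for $|I|\ge2$, the finite difference $\lambda_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\log m_{I'}$ is a power series in $1/n$ which is $O(n^{1-|I|})$. Expanding $m_I=\prod_{i\in I}m_{\{i\}}\prod_{I'\subset I,\,|I'|\ge2}\ee^{\lambda_{I'}}$ shows that $K_I/\prod_im_{\{i\}}$ is the sum, over connected hypergraphs on $I$, of the products of $\ee^{\lambda_{I'}}-1$ over the hyperedges. Connectedness implies $\sum(|I'|-1)\ge|I|-1$. So $N^{|I|-1}K_I$ has a limit depending only on $(k,l)$, which is \eqref{S}.

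For a field equal to $h_1>0$ on the first block and $h_2<0$ on the second, $2F=\log(1+pe_1+(1-p)e_2)$. Therefore
\[
2F+\log|w_1w_2|=\log\big(XY+p(1-p)\big),\qquad X=w_1+p,\quad Y=p-1-w_2 .
\]
By \eqref{eq:ell}, any formula of the form \eqref{eq:limit} makes the left-hand side an infimum of affine functions of $(w_1,w_2)$, hence concave. The Hessian determinant of the right-hand side has the sign of $XY-p(1-p)$, so it suffices to make this negative.

Since \eqref{eq:range} fails, we can choose $a_\pm>0$ with $\sinh(a_++a_-)<1$ such that $h_1=\log\coth^2a_+$ and $h_2=\log\tanh^2a_-$ lie in $(-\beta,\alpha)$. With $A_\pm=\sinh^2a_\pm$ we have $X=A_++p$ and $Y=A_-+p$. The inequality $\cosh(a_++a_-)<\sqrt2$ gives $(1+A_+)(1+A_-)<(\sqrt2-\sqrt{A_+A_-})^2$, that is, $1-A_+-A_->\sqrt{8A_+A_-}$. For $p=(1-A_+-A_-)/4$ we obtain
\[
XY-p(1-p)=A_+A_--\tfrac18(1-A_+-A_-)^2<0 .\qedhere
\]
\end{proof}

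\section{Classical SSEP on Arbitrary Graphs}\label{sec:ssep}

\subsection{The model}

Fix $D\ge2$. For each $N$ let $G_N$ be a connected graph with degrees at most $D$ and rates $c_{kl}\in[1/D,D]$ on its edges. Let $\Omega_N$ be a set of $N$ vertices, called sites. The other vertices, if any, are reservoirs with arbitrary densities $\rho_l\in[0,1]$. Two adjacent sites exchange their occupation numbers $\eta_k,\eta_l$ at rate $c_{kl}$. A site $k$ adjacent to a reservoir $l$ is resampled with mean $\rho_l$ at rate $c_{kl}$. The initial law is any strongly Rayleigh law, for instance a deterministic or a product one.

The law is then strongly Rayleigh at all times. For exchanges this is the theorem of Borcea, Br\"and\'en and Liggett \cite[Section 5]{BBL}. For reservoirs, note that the property is equivalent to the stability of $\E\prod(w_k+\eta_k)$. Resampling $k$ with probability $t<1$ acts on this polynomial by the substitution $w_k\to(w_k+t\rho_l)/(1-t)$ and a constant factor, so it preserves stability. Trotter's formula combines the two mechanisms.

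\begin{thm}\label{thm:ssep}
Suppose that $o(N)$ edges leave $\Omega_N$ and that $T_N\to\infty$. The value $T_N=\infty$, meaning the limiting law, is allowed. Then $b=\eta(T_N)$ satisfies \eqref{R} and \eqref{M}. Hence its free energy is given up to $o(N)$ by the variational formula \eqref{eq:minsup} for $\|e\|\le\kappa$, and by the series of Theorem \ref{thm:allh} for every bounded real field.
\end{thm}

Only \eqref{M} needs a proof. We may take $T=T_N$ finite, by approximating the limiting law for each $N$. We first show that the response to a finite change of field is controlled by the linear response.

\begin{lem}\label{lem:response}
Let $b$ be strongly Rayleigh, and let $h,h'$ be real fields bounded by $M$ that agree outside a set $A$. Then $|g_k(e')-g_k(e)|\le C_M\sum_{l\in A}|H_{kl}(e)|$.
\end{lem}
\begin{proof}
Since $g_k$ is nonincreasing in each variable, we may assume that $h'=M$ on $A$, or that $h'=-M$ on $A$. Let $\chi(\lambda)=g_k(e+\lambda(e'-e))$. Logarithmic derivatives of a stable polynomial have nonpositive imaginary part on the product of upper half-planes. So $\chi$ or $-\chi$ is a real rational function sending the upper half-plane into its closure. On the real line this gives $|\chi'(\lambda)|=c_0+\sum_mc_m(\lambda-\lambda_m)^{-2}$, with $c_m\ge0$ and real poles $\lambda_m$. Since $Z>0$ when all $e_i>-1$, the distance from the poles to $[0,1]$ is bounded below in terms of $M$. Hence $|\chi'|\le C_M|\chi'(0)|$ on $[0,1]$.
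\end{proof}

\subsection{Local limits}

Take real fields $h=h^N$ bounded by $M$, and sites $o=o_N$ whose distance to the reservoirs tends to infinity. Let $B_r$ be the ball of radius $r$ about $o$. Along a subsequence, each $B_r$ is eventually the corresponding ball of an infinite connected graph $G$, the rates converge, and $g_k(e)\to g(k)$ for every $k\in G$. Let $P_s$ be the heat semigroup of $G$. Since $G$ is infinite, $\sup_lP_s(k,l)\to0$ as $s\to\infty$.

\begin{lem}\label{lem:local}
The limit $\varphi=\lim_{s\to\infty}P_sg$ exists pointwise. If $\varphi$ is constant, then $g=\varphi$.
\end{lem}
\begin{proof}
We switch the field off in a large ball and use self-duality inside it, as in the classical study of invariant measures \cite[Chapter VIII]{Liggett}.

\emph{Removing the field.} Along a further subsequence all $H_{kl}(e)$ converge. By \eqref{eq:rowsM}, the limit has summable rows. So we can let $R=R_N\to\infty$ so slowly that $B_{R+1}$ contains no reservoir and, for each $k$,
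\begin{equation}\label{eq:annulus}
\lim_{r\to\infty}\ \limsup_{N\to\infty}\sum_{l\in B_R\setminus B_r}|H_{kl}(e)|=0 .
\end{equation}
Let $\bar h$ be equal to $0$ in $B_R$ and to $h$ outside. Put $f_s(\eta)=\E_\eta\exp\sum_l\bar h_l\eta_l(s)$.

Two configurations that differ only at $k$ can be coupled so as to differ in at most one site at all times. Hence flipping $\eta_k$ multiplies $f_s$ by a factor in $[\ee^{-M},\ee^M]$. This factor is the mean of $\ee^{\pm\bar h}$ at the final position of the discrepancy (or of $1$ if it has disappeared), under the law reweighted by $\exp\sum\bar h_l\eta_l(s)$. The reweighting is a Doob transform, and it multiplies jump rates by at most $\ee^{2M}$. So for fixed $k$ and bounded $s$ the discrepancy stays in $B_R$ with probability tending to $1$. The factor therefore tends to $1$, uniformly in $\eta$.

\emph{The limiting correlations are harmonic.} For a finite set $A\subset G$, let $m_s(A)$ be the mean of $\prod_{k\in A}\eta_k(T-s)$ under the law reweighted by $\exp\sum\bar h_l\eta_l(T)$. Under that law the edge $kl$ has rate $c_{kl}f_s(\eta^{kl})/f_s(\eta)$ at time $T-s$, where $\eta^{kl}$ is the exchanged configuration. Thus $-\partial_sm_s(A)=\mathcal Lm_s(A)+o(1)$, where $\mathcal L$ generates the exclusion process on the subsets of $G$ of size $|A|$.

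Along a subsequence we get limits, still denoted $m_s$, with values in $[0,1]$ and $m_0=\ee^{s\mathcal L}m_s$ for all $s$. Write $\mathcal L=\lambda(Q-1)$ with $Q$ stochastic. Then $\mathcal L\ee^{s\mathcal L}=\lambda\sum_n(\pi_{n-1}-\pi_n)Q^n$, where the $\pi_n$ are the Poisson weights of mean $\lambda s$. This operator has norm $O(s^{-1/2})$ on bounded functions. Hence $\mathcal Lm_0=0$.

In particular $\varphi(k)=m_0(\{k\})=\lim g_k(\bar e)$ satisfies $P_s\varphi=\varphi$. For $k\ne l$ let
\[
u(k,l)=\varphi(k)\varphi(l)-m_0(\{k,l\})=\lim|H_{kl}(\bar e)|,\qquad\omega(k)=\sum_{l\ne k}u(k,l)\le C_M .
\]
A direct computation gives $-\mathcal Lu=\zeta$, where $\zeta(k,l)=c_{kl}(\varphi(k)-\varphi(l))^2$ on edges and $\zeta=0$ on other pairs. Start two exclusion particles at $k$ and $l$, and let $\nu_s=P_s(k,\cdot)+P_s(l,\cdot)$. By negative correlation they occupy $\{x,y\}$ at time $s$ with probability at most $\nu_s(x)\nu_s(y)$. So $\ee^{s\mathcal L}u(k,l)\le2C_M\sup\nu_s\to0$, and $u=\int_0^\infty\ee^{s\mathcal L}\zeta\,ds$.

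In the stirring construction, the particles started from all $l\ne k$ fill the complement of the particle started from $k$. Summing over $l$ therefore gives
\[
\omega=\int_0^\infty P_s\bar\zeta\,ds,\qquad\bar\zeta(k)=\sum_l\zeta(k,l).
\]
Thus $P_s\omega\to0$ pointwise, and $\omega=0$ if $\varphi$ is constant.

\emph{Restoring the field.} Let $e^r$ be equal to $0$ on $B_R\setminus B_r$ and to $e$ elsewhere. Lemma \ref{lem:response}, applied once at $e$ and once at $\bar e$, gives
\[
|g_k(e)-g_k(e^r)|\le C_M\sum_{l\in B_R\setminus B_r}|H_{kl}(e)|,\qquad|g_k(e^r)-g_k(\bar e)|\le C_M\sum_{l\in B_r}|H_{kl}(\bar e)| .
\]
Let $N\to\infty$ and then $r\to\infty$. By \eqref{eq:annulus} we get $|g-\varphi|\le C_M\,\omega$, and both claims follow.
\end{proof}

\subsection{Verification of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:ssep}]
Suppose that $\sum H_{ij}(e)^2\ge cN$ along a subsequence, for real fields with $\|h\|\le1$. By \eqref{eq:rowsM} there is $\epsilon>0$ such that at least $\epsilon N$ sites $o$ have a partner $j$ with $|H_{oj}(e)|\ge\epsilon$.

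We select one of these sites around which $\varphi$ is constant. Extend $g(e)$ by zero to $G_N$, and let $g^s$ be its image under the heat semigroup of $G_N$ at time $s$. The spectral theorem gives $\sum_{kl}c_{kl}(g^s_k-g^s_l)^2\le N/s$, the sum being over edges. Hence
\[
Y(o)=\sum_{m\ge0}2^m\sum_{kl}(2D)^{-\operatorname{dist}(o,\{k,l\})}\,c_{kl}\big(g_k^{4^m}-g_l^{4^m}\big)^2
\]
satisfies $\sum_oY(o)\le CN$. Only $o(N)$ sites lie within any fixed distance of a reservoir. So among the $\epsilon N$ sites above we can choose $o_N$ with $Y(o_N)\le C/\epsilon$, and with distance to the reservoirs tending to infinity.

In a local limit around $o_N$, the squared gradient of $P_{4^m}g$ on each fixed edge is $O(2^{-m})$. Thus $\varphi$ is constant, and $g=\varphi$ by Lemma \ref{lem:local}.

Now increase the field by $1$ at the partner $j$ of $o_N$. Call the result $e'$, and let $g'$ be the limit of $g(e')$ along a further subsequence. By \eqref{eq:rowsM} and the symmetry of $H$, we have $\sum_k|g_k(e')-g_k(e)|\le C$. So $g'-g$ is summable and $P_s(g'-g)\to0$. Lemma \ref{lem:local}, applied to $e'$, then gives $g'=\varphi=g$. But by \eqref{eq:rayleigh}, $|g_o(e')-g_o(e)|\ge c\,|H_{oj}(e)|\ge c\,\epsilon$. This contradiction proves \eqref{M}.
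\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AP} O. Arizmendi, D. Perales, \emph{Cumulants for finite free convolution}, J. Combin. Theory Ser. A 155 (2018), 244--266.
\bibitem{BM} A. Basak, S. Mukherjee, \emph{Universality of the mean-field for the Potts model}, Probab. Theory Related Fields 168 (2017), 557--600.
\bibitem{BBBH} M. Bauer, D. Bernard, P. Biane, L. Hruza, \emph{Bernoulli variables, classical exclusion processes and free probability}, Ann. Henri Poincar\'e 25 (2024), 125--172; arXiv:2211.01710.
\bibitem{BBL} J. Borcea, P. Br\"and\'en, T. M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. 22 (2009), 521--567.
\bibitem{DLS} B. Derrida, J. L. Lebowitz, E. R. Speer, \emph{Large deviation of the density profile in the steady state of the open symmetric simple exclusion process}, J. Stat. Phys. 107 (2002), 599--634.
\bibitem{Farfan} J. Farfan, \emph{Static large deviations of boundary driven exclusion processes}, arXiv:0908.1798.
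\bibitem{Feray} V. F\'eray, \emph{Asymptotic behavior of some statistics in Ewens random permutations}, Electron. J. Probab. 18 (2013), no. 76.
\bibitem{Garding} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.
\bibitem{GK} C. Gruber, H. Kunz, \emph{General properties of polymer systems}, Comm. Math. Phys. 22 (1971), 133--161.
\bibitem{KP} R. Koteck\'y, D. Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. 103 (1986), 491--498.
\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.
\bibitem{Rota} G.-C. Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrsch. Verw. Gebiete 2 (1964), 340--368.
\bibitem{SS} S. Saha, T. Sadhu, \emph{Steady-state density large deviations in driven diffusive systems}, arXiv:2501.03164.
\bibitem{Sinclair} T. Sinclair, \emph{Finite free convolution via reproducing kernels and squarefree algebras}, arXiv:2606.10870.
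\bibitem{Spohn} H. Spohn, \emph{Long range correlations for stochastic lattice gases in a non-equilibrium steady state}, J. Phys. A 16 (1983), 4275--4291.
\bibitem{YL} C. N. Yang, T. D. Lee, \emph{Statistical theory of equations of state and phase transitions. I}, Phys. Rev. 87 (1952), 404--409.
\end{thebibliography}

\end{document}
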